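\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short existence proof for prograde double-double orbits in the equal-mass four-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuang and Yan that prograde double-double orbits exist as action minimizers for every rotation angle $\theta\in(0,\pi/7]$. The action is treated as two Keplerian actions plus a positive remainder, and the test path minimizes both Keplerian actions at once. Its action exceeds the sum of the two minima by less than $\pi/3$, while a collision would force an excess greater than $\pi/3$. No binary decomposition, local deformation or computer is needed.

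We also shorten the proof that the prograde minimum is strictly greater than the retrograde one for all $\theta\in(0,\pi/2)$.
\end{abstract}

\section{Introduction}
Double-double orbits were discovered numerically by Vanderbei \cite{Van}. In these motions four equal masses form a parallelogram at all times and are grouped into two binaries. Each binary spins about its own center of mass while the two centers revolve about the origin. The orbit is \emph{prograde} if the spin and the revolution have the same sense, and \emph{retrograde} otherwise.

Retrograde orbits were obtained as action minimizers by Chen \cite{Ch1,Ch2,Ch3}, and they also fall under the general theory of Ferrario and Terracini \cite{FT}. For prograde orbits the order of the bodies has to be prescribed at both ends of the path, and this makes collisions harder to exclude. Kuang and Yan \cite{KY} did so for $\theta\in(0,\pi/7]$. They used Marchal's theorem \cite{Mar}, a case-by-case lower bound for the action, and eight numerically computed test paths. Recently Meng \cite{Meng} gave a proof without a computer for the larger range $(0,\pi/4]$. That proof uses circular test paths, joins the two diagonals of the parallelogram into one curve by a reflection, and shares the kinetic energy among three Keplerian functionals. It then optimizes both the shares and the size of the test path, and compares the resulting functions of $\theta$.

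We recall the variational problem of \cite{KY}, identifying the plane with $\C$. All masses equal $1$, and the configuration $q=(q_1,q_2,q_3,q_4)$ lies in
\[ V=\{q\in\C^4 \mid q_4=-q_1,\ q_3=-q_2\}. \]
For $\theta\in(0,\pi/2)$, the collinear and rectangular boundary sets are
\begin{align*}
V_0&=\{(-a_1-a_2,\,-a_1,\,a_1,\,a_1+a_2)\mid a_1,a_2\ge0\},\\
V_1(\theta)&=\{e^{i\theta}(-b_1-ib_2,\,-b_1+ib_2,\,b_1-ib_2,\,b_1+ib_2)\mid b_1,b_2\ge0\}.
\end{align*}
Let $\Sigma(\theta)$ be the set of $q\in H^1([0,1],V)$ with $q(0)\in V_0$ and $q(1)\in V_1(\theta)$. The action is
\[ \A(q)=\int_0^1(K+U)\,dt,\qquad K=\frac12\sum_{j}|\dot q_j|^2,\qquad U=\sum_{j<k}\frac1{|q_j-q_k|}. \]
It attains its minimum on $\Sigma(\theta)$, and $\tilde q$ will denote any minimizer. The following two statements form the main result of \cite{KY}.

\begin{lemma}\label{free}
If $0<\theta\le\pi/7$, then $\tilde q$ has no collision on $[0,1]$.
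\end{lemma}

\begin{theorem}\label{main}
If $0<\theta\le\pi/7$, then $\tilde q$ extends to a collision-free solution of Newton's equations on $\R$. This solution is a prograde double-double orbit. It is periodic when $\theta/\pi$ is rational and quasi-periodic otherwise.
\end{theorem}

Like those of \cite{KY,Meng}, our proof is a level estimate based on the Keplerian inequality of Gordon \cite{Gor} and Chen \cite{Ch2}. As in \cite{Meng}, the test path consists of two circular motions. The simplification is to leave all the kinetic energy with the two sides of the parallelogram, and to take the circles that minimize their two Keplerian actions. These terms then cancel from the comparison, and only the potential of the diagonals has to be estimated. Collisions along a diagonal are excluded by the virial identity. We therefore need no sharing of the kinetic energy, no auxiliary curve and no optimization, and the final comparison is between constants. The Keplerian inequality, which both earlier papers quote, is proved below in a few lines.

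This argument is designed for the range of \cite{KY}. Remark~\ref{quarter}, which is not used elsewhere, shows how it recovers Meng's range once Meng's auxiliary curve is added.

Kuang and Yan also compare $\tilde q$ with the retrograde minimizer. Let $\Sigma(\theta)^*$ be defined like $\Sigma(\theta)$, but with $b_1,b_2\in\R$, and let $q^*$ be any minimizer of $\A$ on $\Sigma(\theta)^*$.

\begin{theorem}\label{compare}
If $0<\theta<\pi/2$, then $\A(\tilde q)>\A(q^*)$. Moreover, for every $t\in[0,1]$, the vectors $q_1^*(t)-q_2^*(t)$ and $q_1^*(t)+q_2^*(t)$ lie in the closed second and third quadrants, respectively.
\end{theorem}

For this theorem we keep the folding map of \cite{KY}. We replace their case analysis, and their use of the collision theorems of Marchal and Chen, by one translation and an appeal to analyticity.

Section~\ref{setting} introduces coordinates and shows that minimizers exist. Section~\ref{lower} bounds the action from below in the presence of a collision, and Section~\ref{test} gives the test path. Theorem~\ref{main} is deduced in Section~\ref{extension}. Section~\ref{geometry} proves Theorem~\ref{compare} and is not needed for Theorem~\ref{main}.

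\section{Variational settings and coercivity}\label{setting}
Write $\|\cdot\|$ for the norm of $L^2(0,1)$, and put $\alpha=\theta+\pi/2$. As coordinates on $V$ we use the sides of the parallelogram,
\[ z=q_2-q_1=q_4-q_3,\qquad w=q_3-q_1=q_4-q_2 . \]
The diagonals are $w+z=q_4-q_1$ and $w-z=q_3-q_2$, so a collision is a zero of $z$, $w$ or $w\pm z$. We have $K=\frac12(|\dot z|^2+|\dot w|^2)$ and
\begin{equation}\label{split}
\A=I(z)+I(w)+J,
\end{equation}
where
\[ I(x)=\int_0^1\Big(\frac{|\dot x|^2}{2}+\frac2{|x|}\Big)dt,\qquad
J=\int_0^1\Big(\frac1{|w+z|}+\frac1{|w-z|}\Big)dt . \]
The boundary conditions of $\Sigma(\theta)$ become
\begin{equation}\label{bc}
0\le z(0)\le w(0),\qquad z(1)\in e^{i\alpha}[0,\infty),\qquad w(1)\in e^{i\theta}[0,\infty).
\end{equation}
For $\Sigma(\theta)^*$, the two rays are replaced by the lines containing them.

\begin{lemma}\label{exist}
For $0<\theta<\pi/2$, the action attains a finite minimum on $\Sigma(\theta)$ and on $\Sigma(\theta)^*$. Every minimizer satisfies the virial identity $\A=3\int_0^1K\,dt$.
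\end{lemma}

\begin{proof}
The path $(z,w)=(e^{i\alpha t},2e^{i\theta t})$ has finite action. The distance from $z(0)$ to the line $e^{i\alpha}\R$ is at most $|z(1)-z(0)|$, so $z(0)\sin\alpha\le\|\dot z\|$. Likewise $w(0)\sin\theta\le\|\dot w\|$. A minimizing sequence is therefore bounded in $H^1$, and a subsequence converges weakly and uniformly. The limit satisfies the boundary conditions, and it is a minimizer by weak lower semicontinuity of the norm and Fatou's lemma.

Both path spaces are invariant under $q\mapsto\lambda q$ for $\lambda>0$. Differentiating $\A(\lambda q)=\lambda^2\int K+\lambda^{-1}\int U$ at $\lambda=1$ gives $\int U=2\int K$.
\end{proof}

\section{Lower bound of action in the presence of a collision}\label{lower}
For $x\in H^1([0,1],\C)$, define $\gamma(x)\in[0,\pi]$ as follows. If $x$ has a zero, then $\gamma(x)=\pi$. Otherwise $\gamma(x)=\min\{|\Delta|,\pi\}$, where $\Delta$ is the increment of a continuous argument of $x$ over $[0,1]$. Put
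\[ \kappa(\gamma)=(2\gamma)^{2/3}. \]
The next lemma is the Gordon--Chen inequality \cite{Gor,Ch2} in scale-invariant form. The proof uses the Levi-Civita substitution, whose application to action functionals is well known; see for instance \cite{BOV}.

\begin{lemma}\label{kepler}
If $P=\int_0^1dt/|x|$ is finite, then
\[ \|\dot x\|\,P\ge\gamma(x)\qquad\text{and}\qquad I(x)\ge\tfrac32\,\kappa(\gamma(x)). \]
For $\gamma>0$, the circular motion $x=2e^{i\gamma t}/\kappa(\gamma)$ has $I(x)=\frac32\kappa(\gamma)$.
\end{lemma}

\begin{proof}
The last assertion is a direct computation. The second inequality follows from the first by applying the AM--GM inequality to $I=\frac12\|\dot x\|^2+P+P$.

Suppose that $x$ has a zero, and let $M=\max|x|$. Then $|x|$ takes every value in $[0,M]$, so the Cauchy--Schwarz inequality gives
\[ \|\dot x\|\sqrt{P-\tfrac1M}\ \ge\int_0^1|\dot x|\sqrt{\tfrac1{|x|}-\tfrac1M}\,dt\ \ge\int_0^M\sqrt{\tfrac1\rho-\tfrac1M}\,d\rho=\frac\pi2\sqrt M . \]
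Since $P\ge2\sqrt{(P-1/M)/M}$, we obtain $\|\dot x\|P\ge\pi$.

Suppose now that $x=|x|e^{i\varphi}$ has no zero and that $\gamma=\gamma(x)>0$. Replacing $\varphi$ by $(\varphi-\varphi(0))\gamma/\Delta$ does not increase $|\dot x|$, so we may assume $\varphi(0)=0$ and $\varphi(1)=\gamma$. Let $\zeta=|x|^{1/2}e^{i\varphi/2}$ and $\omega=\gamma/P$, and use the time $s=\int_0^t dt/|x|\in[0,P]$. Then $\|\dot x\|^2=4\int|\zeta_s|^2ds$ and $\int|\zeta|^2ds=1$. Write $\zeta e^{-i\omega s/2}=f+ig$ with $f,g$ real, so that $g(0)=g(P)=0$. An integration by parts gives
\begin{align*}
\tfrac14\big(\|\dot x\|^2-\omega^2\big)&=\int_0^P\big[f_s^2+g_s^2+\omega(fg_s-gf_s)\big]ds\\
&=\int_0^P\big[(f_s-\omega g)^2+g_s^2-\omega^2g^2\big]ds .
\end{align*}
This is nonnegative by Wirtinger's inequality, because $\omega\le\pi/P$.
\end{proof}

By \eqref{bc}, every path in $\Sigma(\theta)$ has $\gamma(z)\ge\alpha$ and $\gamma(w)\ge\theta$. Define its \emph{excess} by $\E=\A-\frac32\kappa(\alpha)-\frac32\kappa(\theta)$. By \eqref{split} and Lemma~\ref{kepler}, the excess is a sum of three nonnegative terms:
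\begin{equation}\label{excess}
\E=\big[I(z)-\tfrac32\kappa(\alpha)\big]+\big[I(w)-\tfrac32\kappa(\theta)\big]+J .
\end{equation}
For $\theta\le\pi/7$ we have
\begin{equation}\label{numbers}
\kappa(\theta)<0.95,\qquad \kappa(\alpha)<2.6,\qquad \kappa(\pi)>3.4,
\end{equation}
because $(2\pi/7)^2<0.81<0.95^3$, $(9\pi/7)^2<17<2.6^3$ and $4\pi^2>39.4>3.4^3$.

\begin{lemma}\label{cost}
Let $0<\theta\le\pi/7$, and suppose that $\E(\tilde q)\le\pi/3$. Then $\tilde q$ has no collision on $[0,1]$, and $\gamma(z),\gamma(w)<\pi$.
\end{lemma}

\begin{proof}
\emph{Sides.} Suppose that $\gamma(z)=\pi$ or $\gamma(w)=\pi$; this includes the case where $z$ or $w$ has a zero. Then one of the brackets in \eqref{excess} exceeds $\frac32(3.4-2.6)=1.2>\pi/3$, a contradiction.

\emph{Diagonals.} We have $\A(\tilde q)<\frac32(2.6+0.95)+\frac\pi3<\frac{27}4$, so the virial identity gives
\[ \|\dot w\pm\dot z\|^2\le4\int_0^1K\,dt=\tfrac43\A(\tilde q)<9 . \]
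If $w+z$ or $w-z$ had a zero, Lemma~\ref{kepler} would give $J>\pi/3$, again contradicting \eqref{excess}.
\end{proof}

\section{Definition of the test path}\label{test}
We take the path that makes both brackets in \eqref{excess} vanish:
\[ z=re^{i\alpha t},\qquad w=Re^{i\theta t},\qquad r=\frac2{\kappa(\alpha)},\qquad R=\frac2{\kappa(\theta)} . \]
It belongs to $\Sigma(\theta)$ because $r<R$.

\begin{lemma}\label{testpath}
For $0<\theta\le\pi/7$, the test path has $\E<\pi/3$.
\end{lemma}

\begin{proof}
Here $\E=J$ and $|w\pm z|=|R\pm re^{i\pi t/2}|$. By the Cauchy--Schwarz inequality and the Poisson integral,
\begin{equation}\label{poisson}
J=\frac2\pi\int_0^\pi\frac{ds}{|R-re^{is}|}\le2\left(\frac1\pi\int_0^\pi\frac{ds}{|R-re^{is}|^2}\right)^{1/2}=\frac2{\sqrt{R^2-r^2}} .
\end{equation}
Now $(r/R)^2=(\theta/\alpha)^{4/3}\le(2/9)^{4/3}<1/7$. Hence
\[ J<\kappa(\theta)\sqrt{7/6}<0.95\cdot1.1<\pi/3. \qedhere \]
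\end{proof}

\begin{proof}[Proof of Lemma~\ref{free}]
By minimality and Lemma~\ref{testpath}, $\E(\tilde q)<\pi/3$. Apply Lemma~\ref{cost}.
\end{proof}

\begin{remark}\label{quarter}
The same bookkeeping gives the conclusion of Lemma~\ref{cost} for all $\theta\le\pi/4$, a result due to Meng \cite{Meng}. In this range $\kappa(\theta)<1.36$ and $\kappa(\alpha)<2.82$. Multiply the radius $R$ of the test path by $2^{1/3}$. Then $I(w)=2^{2/3}\kappa(\theta)$ and $(r/R)^3\le1/18$, so \eqref{poisson} gives $J<0.89\,\kappa(\theta)$. Consequently $\E(\tilde q)<\kappa(\theta)$ and $\A(\tilde q)<7.63$.

Following \cite{Meng}, join the diagonals of $\tilde q$ into the curve
\[ \eta(t)=(w+z)(2t)\quad(t\le\tfrac12),\qquad \eta(t)=e^{2i\theta}\,\overline{(w-z)(2-2t)}\quad(t\ge\tfrac12). \]
By \eqref{bc}, it is continuous and $\gamma(\eta)\ge2\theta$. Also $\int_0^1dt/|\eta|=J/2$ and $\|\dot\eta\|^2=\frac83\A(\tilde q)<4.52^2$, so Lemma~\ref{kepler} gives $J\ge\gamma(\eta)/2.26$. A zero of $w\pm z$ would give $\E\ge\pi/2.26>1.36$. If $\gamma(z)$ or $\gamma(w)$ were equal to $\pi$, we would get $\E>0.87+2\theta/2.26>(1+4\theta)/3\ge\kappa(\theta)$. Both contradict $\E(\tilde q)<\kappa(\theta)$.
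\end{remark}

\section{Periodic extension}\label{extension}
The extension is the usual one by reflection, as in \cite{KY}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{free}, $\tilde q$ solves the Euler--Lagrange equations on $[0,1]$. These are Newton's equations, since $\nabla U(q)\in V$ for collision-free $q\in V$. The absence of collisions also means that $0<z(0)<w(0)$ and $z(1),w(1)\ne0$. Each of the four endpoints can therefore be moved in both directions along its line, and the first variation yields
\begin{equation}\label{natural}
\dot z(0),\ \dot w(0)\in i\R,\qquad \dot z(1)\in e^{i\theta}\R,\qquad \dot w(1)\in ie^{i\theta}\R .
\end{equation}
The equations are invariant under rotation, complex conjugation, time reversal and the relabeling $z\mapsto-z$. Extend the path first to $[0,2]$ and then to $\R$ by
\[ (z,w)(2-t)=e^{2i\theta}(-\bar z,\bar w)(t),\qquad (z,w)(t+2)=e^{2i\theta}(-z,w)(t). \]
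By \eqref{bc} and \eqref{natural}, positions and velocities match at $t=1$ and $t=2$, hence at every integer. The result is a collision-free solution on $\R$ with $\tilde q(t+4)=e^{4i\theta}\tilde q(t)$. Thus $\tilde q(t)$ is $e^{i\theta t}$ times a $4$-periodic function. It is periodic if $\theta/\pi$ is rational and quasi-periodic otherwise.

Finally, Lemma~\ref{cost} gives $\gamma(z),\gamma(w)<\pi$. By \eqref{bc}, the arguments of $z$ and $w$ increase by exactly $\alpha$ and $\theta$ over $[0,1]$, and hence over every interval $[n,n+1]$. Since $z$ joins the two bodies of a binary and $w$ joins the centers of the two binaries, the orbit is prograde.
\end{proof}

\section{Geometric properties of the retrograde minimizer}\label{geometry}
In this section $0<\theta<\pi/2$, the pair $(z,w)$ represents $q^*$, and $\langle\cdot,\cdot\rangle$ is the Euclidean inner product. Following \cite{KY}, fold $z$ into the closed fourth quadrant and $w$ into the closed first quadrant:
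\[ \hat z=|\re z|-i|\im z|,\qquad \hat w=|\re w|+i|\im w| . \]

\begin{lemma}\label{fold}
The path $(\hat z,\hat w)$ also minimizes $\A$ on $\Sigma(\theta)^*$, and it has the same collision times as $(z,w)$.
\end{lemma}

\begin{proof}
Folding preserves the boundary conditions, the moduli $|z|,|w|$ and the values $I(z),I(w)$. The integrand of $J$ is
\[ (S+2p)^{-1/2}+(S-2p)^{-1/2},\qquad S=|z|^2+|w|^2,\quad p=\langle z,w\rangle, \]
which is strictly increasing in $|p|$. For the folded path,
\[ |\hat p|=\big|\,|\re z\,\re w|-|\im z\,\im w|\,\big|\le|p| . \]
So folding does not increase $\A$. By minimality $|\hat p|=|p|$ almost everywhere, and by continuity everywhere. Both claims follow.
\end{proof}

The next proof uses a one-sided translation, a familiar device for paths with sign or monotonicity constraints; compare \cite{Yu}.

\begin{lemma}\label{push}
The path $(\hat z,\hat w)$ has no collision in $(0,1)$, and $\hat z,\hat w$ do not vanish at $t=0$ or $t=1$.
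\end{lemma}

\begin{proof}
The path $(e^{i(\theta-\pi/2)t},2e^{i\theta t})\in\Sigma(\theta)^*$ has $K<5$ and $U\le5$. By Lemma~\ref{kepler}, a total collision would give $\A\ge3\kappa(\pi)>10$. Hence at most one of $\hat z$, $\hat w$, $\hat w\pm\hat z$ vanishes at any given time. In particular $\hat w(0)>0$.

Suppose that one of these four curves, $x$, has a zero $t_0$ of a kind excluded in the statement. Choose a unit vector $e$ as follows:
\[
\begin{array}{c|ccccc}
x&\hat z\ \ (t_0<1)&\hat z\ \ (t_0=1)&\hat w&\hat w+\hat z&\hat w-\hat z\\ \hline
e&1&-e^{i\alpha}&e^{i\theta}&1&i
\end{array}
\]
In each case $\langle x(t),e\rangle\ge0$ for all $t$. Let $\chi\ge0$ be a smooth cutoff equal to $1$ near $t_0$. Take its support so small that it contains no zero of the other three curves and no endpoint other than $t_0$. Add $\varepsilon\chi e$ to $\hat z$ if $x=\hat z$, and to $\hat w$ otherwise. For small $\varepsilon>0$ the new path lies in $\Sigma(\theta)^*$, and the kinetic term and the other three potential terms change by $O(\varepsilon)$.

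On the other hand, $|x+\varepsilon\chi e|^2\ge|x|^2+\varepsilon^2\chi^2$. So $\int_0^1dt/|x|$ decreases by at least $(1-2^{-1/2})\,m_\varepsilon/\varepsilon$, where $m_\varepsilon$ is the measure of the set $\{|x|\le\varepsilon,\ \chi=1\}$. Since $x\in H^1$, we have $|x(t)|=o(|t-t_0|^{1/2})$, and therefore $m_\varepsilon/\varepsilon^2\to\infty$ as $\varepsilon\to0$. The action thus decreases for small $\varepsilon$, contrary to Lemma~\ref{fold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
By Lemmas~\ref{fold} and~\ref{push}, both $(z,w)$ and $(\hat z,\hat w)$ solve Newton's equations on $(0,1)$, so both are real-analytic there. If a real function $h$ and its modulus are both analytic on an interval, then $(h-|h|)(h+|h|)=0$ forces one factor to vanish identically. Hence none of $\re z$, $\im z$, $\re w$, $\im w$ changes sign on $[0,1]$.

By Lemma~\ref{push}, $w(0)\ge z(0)>0$, so both real parts are nonnegative throughout. The nonzero vectors $z(1)$ and $w(1)$ are then positive multiples of $-e^{i\alpha}=\sin\theta-i\cos\theta$ and of $e^{i\theta}$, respectively. It follows that $\im z\le0\le\im w$ on $[0,1]$. Since $q_1^*-q_2^*=-z$ and $q_1^*+q_2^*=-w$, this is the assertion about quadrants.

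The value of $z(1)$ also violates \eqref{bc}. So no minimizer on $\Sigma(\theta)^*$ belongs to the subset $\Sigma(\theta)$, and therefore $\A(\tilde q)>\A(q^*)$.
\end{proof}

\end{document}
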